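# Uniqueness of equilibrium states without transitivity, and a Gromov–Shub theorem for non-uniformly expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$ local diffeomorphism of a closed connected manifold whose ergodic measures of entropy at least $\log\deg f$ have only positive Lyapunov exponents. We prove that the manifold is homotopy equivalent to an infra-nilmanifold, and that $f$ is semiconjugate to an expanding endomorphism by a map that is injective almost everywhere for all ergodic measures of large entropy. We deduce that every Hölder potential of low variation has a unique equilibrium state, which is Bernoulli and exponentially mixing. We assume no transitivity, no Markov partition, and no smallness of the contraction of $f$ or of the Hölder constant of the potential. The threshold on the variation is sharp.

## 1. Results

Throughout, $M$ is a closed connected Riemannian manifold of dimension $l\ge1$, and $f:M\to M$ is a $C^1$ local diffeomorphism. Each point has the same number $D$ of preimages. We write $h_\mu$ for entropy, $P(\phi)$ for pressure, $S_n\phi$ for Birkhoff sums, and
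$$L_\phi u(x)=\sum_{f(y)=x}e^{\phi(y)}u(y).$$

An ergodic measure is **expanding** if all its Lyapunov exponents are positive. Put
$$h_*=\sup\{h_\eta:\ \eta\text{ ergodic and not expanding}\},\qquad \sup\emptyset=-\infty .$$
An ergodic measure $\mu$ is **large** if $h_\mu>h_\eta$ for every non-expanding ergodic $\eta$. This holds if $h_\mu>h_*$. Large measures are expanding. We call a measure *Bernoulli* if its natural extension is Bernoulli.

**Theorem 1 (low variation).** Let $\phi$ be continuous and suppose that
$$h_*+\max_{\eta\text{ invariant}}\int\phi\,d\eta<P(\phi).\tag{LV}$$
This holds, for instance, if $\max\phi-\min\phi<h_{top}(f)-h_*$.

1. There is an equilibrium state for $\phi$. The Lyapunov exponents of all equilibrium states are bounded below by a common positive constant.
2. If $\phi$ is Hölder, the equilibrium state $\mu$ is unique and Bernoulli. For every small $\beta>0$ we have $\mu=h\nu$, with $h\in C^\beta(M)$ strictly positive, and there are $C>0$ and $\theta<1$ such that
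$$\Big\|e^{-nP(\phi)}L_\phi^nu-h\int u\,d\nu\Big\|_{C^\beta}\le C\theta^n\|u\|_{C^\beta}\qquad(u\in C^\beta,\ n\ge0).\tag{SG}$$

The spectral gap (SG) gives exponential decay of correlations between $C^\beta$ and $L^1(\mu)$ observables.

Theorem 1 rests on a structure theorem, whose hypothesis is:

> **(E)** Every ergodic measure of entropy at least $\log D$ is expanding.

By Lemma 7 below, (E) holds exactly when a large measure exists. In particular it follows from $h_*<h_{top}(f)$, and hence from (LV).

**Theorem 2 (structure).** Assume (E). There are an infra-nilmanifold $N$, an expanding affine endomorphism $A$ of $N$, and a surjective homotopy equivalence $\pi:M\to N$ with connected fibres, such that $\pi f=A\pi$. For every large measure $\mu$,
$$\pi^{-1}(\pi x)=\{x\}\quad\text{for $\mu$-almost every }x.$$
In particular $f$ has a unique measure of maximal entropy, and with this measure $f$ is isomorphic to $A$ with its normalized volume.

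Recall that $f$ is *strongly transitive* if $\bigcup_n f^{-n}(x)$ is dense for every $x$.

**Theorem 3 (arbitrary Hölder potentials).** Let $\phi$ be Hölder.

1. At most one equilibrium state of $\phi$ is large. If there is one, it is Bernoulli.
2. Suppose that $\phi$ has an equilibrium state, and that either
   - (a) all its ergodic equilibrium states are large, or
   - (b) all its ergodic equilibrium states are expanding, and $f$ is strongly transitive.

   Then the equilibrium state is unique and (SG) holds for all small $\beta$.

### Previous results

Oliveira [Ol] considered $C^{1+\alpha}$ local diffeomorphisms that expand outside a region where they contract only slightly. Under three hypotheses (H1)–(H3), he proved existence of equilibrium states when $\max\phi<P(\phi)-\rho h_{top}(f)$, for some $\rho<1$. Assuming also a transitive Markov partition (H4), he proved that the measure of maximal entropy is unique and Markov, and Bernoulli if $f$ is mixing. The strongest later results known to me are the following.

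- Oliveira and Viana [OV] proved existence of a measure of maximal entropy when $\|\Lambda^jDf\|<D$ for all $j<l$. They proved uniqueness when $f$ is also topologically mixing.
- Varandas and Viana [VV] removed the Markov partition. Ramos and Viana [RV] treated hyperbolic potentials. Both obtain finitely many ergodic equilibrium states, and uniqueness under a mixing or transitivity hypothesis.
- Pinheiro and Varandas [PV] proved that, for strongly transitive $C^{1+}$ maps, a Hölder potential has at most one expanding equilibrium state.
- Castro and Varandas [CV] proved uniqueness and a spectral gap for maps with slight contraction and potentials with small oscillation and small Hölder constant. The extensions in [ASR, BBCS] also impose quantitative conditions on the potential.
- Bomfim and Carneiro [BC] proved a spectral gap on $C^r$, $r\ge1$, for positively expansive maps and $C^r$ potentials that are expanding on average.
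- Delplanque and Li [DL] treat topologically mixing $C^\infty$ maps with $h_{top}(f)>(l-1)R(f)$, where $R(f)=\lim\frac1n\log^+\|Df^n\|_\infty$. They obtain finitely many ergodic equilibrium states, each exponentially mixing, for potentials near zero.

### What is new

Theorem 1 gives uniqueness and a spectral gap on the whole range (LV), with no transitivity and no smallness of the Hölder constant. It holds for every $C^1$ local diffeomorphism of $M$. In Section 7 we show that it yields Oliveira's conclusions without (H3), (H4) or mixing, and that it removes the mixing hypothesis from [OV]. We also show that the strict inequality in (LV) cannot be relaxed.

Theorem 2 extends the Gromov–Shub classification of expanding maps to all maps satisfying (E). To my knowledge, no such classification was known even for the classes of [Ol, OV]. Theorem 3 goes beyond low variation, and its case (b) adds a spectral gap to the uniqueness theorem of [PV] for local diffeomorphisms.

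Some of the cited papers allow critical points or non-smooth spaces. We do not treat those settings.

**Sources of ideas.** The use of an entropy threshold follows Oliveira and Buzzi [Ol, Bu]. Lemma 5 adapts an argument of [OV]. Section 3 follows the scheme of Franks, Shub and Gromov [Fr, Sh, Gr], with a counting argument in place of uniform expansion. Almost everywhere injective semiconjugacies were used for derived-from-Anosov maps in [BFSV]. Section 4 uses a form of hyperbolic times [ABV]. Section 5 adapts Ledrappier's entropy argument [Le]. The quasi-compactness estimate and case (b) in Section 6 are close to [CL, BC].

## 2. Preliminaries

Put $b_n(x)=\log\|Df^n(x)^{-1}\|$ and $\psi_m=b_m/m$. The sequence $b_n$ is subadditive, and the $\psi_m$ are uniformly bounded. For invariant $\mu$ let
$$\chi(\mu)=-\lim_m\int\psi_m\,d\mu=-\inf_m\int\psi_m\,d\mu .$$
For ergodic $\mu$ this is the smallest Lyapunov exponent. In general it is the average of $\chi$ over the ergodic components. Cutting an orbit into blocks of length $m$ in the $m$ possible ways, and averaging, gives
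$$b_n\le S_n\psi_m+C_m\qquad(n\ge1).\tag{1}$$

### Inverse branches

Let $p:\tilde M\to M$ be the universal cover and $\Gamma$ its deck group. We regard functions on $M$ as functions on $\tilde M$. A lift $F$ of $f$ is a diffeomorphism of $\tilde M$. It satisfies $F\gamma=\Phi(\gamma)F$, where $\Phi:\Gamma\to\Gamma$ is an injective homomorphism whose image has index $D$.

Write $\Gamma=\bigsqcup_{i=1}^D\Phi(\Gamma)\gamma_i$ and $g_i=F^{-1}\gamma_i$. For a word $w=i_1\dots i_n$, put
$$g_w=g_{i_1}\circ\dots\circ g_{i_n}=F^{-n}\gamma_w,\qquad\gamma_w\in\Gamma .$$
For each $x\in\tilde M$, the map $w\mapsto p(g_wx)$ is a bijection from words of length $n$ onto $f^{-n}(px)$.

Fix $r>0$ such that $d(x,\gamma x)>4r$ for all $x$ and all $\gamma\ne1$. Then $p$ preserves distances that are at most $2r$. Fix $\varepsilon>0$ with $\varepsilon\max(1,\|Df\|_\infty)\le r$.

**Lemma 4.** Let $B\subset\tilde M$ be a closed ball of radius $r$. Choose a point $x_w\in B$ for each word $w$ of length $n$. Then the $D^n$ points $p(g_wx_w)$ are pairwise $(n,\varepsilon)$-separated. In particular $f^{-n}(x)$ is $(n,\varepsilon)$-separated.

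*Proof.* Let $y=g_wx_w$ and $y'=g_{w'}x_{w'}$. Suppose $d(f^jpy,f^jpy')\le\varepsilon$ for $0\le j<n$. Choose $\gamma\in\Gamma$ with $d(y,\gamma y')\le\varepsilon$. By induction, $d(F^jy,F^j\gamma y')\le\varepsilon$ for $j<n$, and so $d(F^ny,F^n\gamma y')\le r$. Hence $\gamma_w^{-1}\Phi^n(\gamma)\gamma_{w'}$ moves $x_{w'}$ by at most $3r$, and must be trivial. Thus $g_w=\gamma g_{w'}$, which gives $w=w'$. ∎

### Pressure at scale $\varepsilon$

Define
$$P_\varepsilon(\phi)=\limsup_n\frac1n\log\sup_E\sum_{y\in E}e^{S_n\phi(y)},$$
where $E$ ranges over the $(n,\varepsilon)$-separated sets. Let $\varrho(\phi)=\lim\|L_\phi^n1\|_\infty^{1/n}$ be the spectral radius of $L_\phi$ on $C^0(M)$. By Lemma 4,
$$\log\varrho(\phi)\le P_\varepsilon(\phi)\le P(\phi).\tag{2}$$
Misiurewicz's proof of the variational principle [Wa, proof of Theorem 9.10] establishes the following.

> **(M)** For continuous $\phi$ there is an invariant $\mu$ such that $h_\mu(f,\mathcal P)+\int\phi\,d\mu\ge P_\varepsilon(\phi)$ for every finite Borel partition $\mathcal P$ of diameter less than $\varepsilon$ with $\mu$-null boundaries.

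**Lemma 5.** Let $\mu$ be ergodic and expanding.

1. $h_\mu=h_\mu(f,\mathcal Q)$ for every finite Borel partition $\mathcal Q$ on whose atoms $f$ is injective.
2. $h_\mu+\int\phi\,d\mu\le\log\varrho(\phi)$ for every continuous $\phi$. In particular $h_\mu\le\log D$.

*Proof.* Choose $m$ and $c>0$ with $\int(b_m+c)\,d\mu<0$. Choose $\delta\in(0,\varepsilon)$ such that $d(x,y)\le\delta$ implies $d(x,y)\le e^{b_m(x)+c}d(f^mx,f^my)$.

Suppose the forward orbit of some $y\ne x$ stays within $\delta$ of that of $x$. Then $f^ix\ne f^iy$ for all $i$, by Lemma 4, and
$$0<d(f^ix,f^iy)\le\delta\exp\sum_{j<n}\big(b_m(f^{i+jm}x)+c\big).$$
Multiplying over $0\le i<m$ shows that $S_{nm}(b_m+c)(x)$ is bounded below in $n$. By Birkhoff's theorem, such $x$ form a null set. So any finite Borel partition $\mathcal P$ of diameter less than $\delta$ is a one-sided generator. With $\mathcal B$ the Borel $\sigma$-algebra, it follows that
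$$nh_\mu=H_\mu\Big(\bigvee_{j<n}f^{-j}\mathcal P\,\Big|\,f^{-n}\mathcal B\Big).$$

For part 1, we have $\mathcal Q\vee f^{-1}\mathcal B=\mathcal B$. Hence
$$h_\mu=H_\mu(\mathcal P|f^{-1}\mathcal B)\le H_\mu(\mathcal Q|f^{-1}\mathcal B)\le h_\mu(f,\mathcal Q)\le h_\mu .$$

For part 2, disintegrate $\mu=\int\mu_x\,d\mu(x)$ with $\mu_x$ carried by $f^{-n}(x)$. By Jensen's inequality,
$$nh_\mu+n\!\int\!\phi\,d\mu\le\int\sum_y\mu_x(y)\big(S_n\phi(y)-\log\mu_x(y)\big)\,d\mu(x)\le\log\|L^n_\phi1\|_\infty .\qquad∎$$

**Lemma 6.** Let $\phi$ be continuous. Let $\Psi_k$ be uniformly bounded continuous functions such that $\int\Psi_k\,d\mu$ is non-increasing in $k$ for every invariant $\mu$. Suppose its limit is negative for every equilibrium state $\mu$ of $\phi$. Then there is $k$ such that $P_\varepsilon(\phi+t\Psi_k)<P(\phi)$ for all small $t>0$.

*Proof.* Otherwise there are $t_k\to0^+$ with $P_\varepsilon(\phi+t_k\Psi_k)\ge P(\phi)$. Let $\mu_k$ be given by (M) for these potentials, and let $\mu$ be a limit point of $(\mu_k)$. Take a finite partition $\mathcal P$ of diameter less than $\varepsilon$ whose boundaries are null for $\mu$ and for all $\mu_k$. Then
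$$h_{\mu_k}(f,\mathcal P)+\int\phi\,d\mu_k+t_k\int\Psi_k\,d\mu_k\ge P(\phi).$$
The map $\eta\mapsto h_\eta(f,\mathcal P)$ is upper semicontinuous at $\mu$, so $\mu$ is an equilibrium state.

The same inequality and the variational principle give $\int\Psi_k\,d\mu_k\ge0$. Hence $\int\Psi_j\,d\mu_k\ge0$ for $j\le k$, and so $\int\Psi_j\,d\mu\ge0$ for all $j$. This is a contradiction. ∎

Take $\Psi_k=\psi_{2^k}$. Almost all ergodic components of an equilibrium state are equilibrium states. So, *if all ergodic equilibrium states of $\phi$ are expanding, there is $m$ such that*
$$P_\varepsilon(\phi+t\psi_m)<P(\phi)\quad\text{for all small }t>0.\tag{3}$$

**Lemma 7.** (E) holds if and only if a large measure exists. In that case $h_{top}(f)=\log D$, measures of maximal entropy exist, and the ergodic ones are large.

*Proof.* By (2), (M) and the ergodic decomposition, some ergodic measure has entropy at least $\log D$. Under (E), every such measure is large. Conversely, a large measure has entropy at most $\log D$ by Lemma 5. If one exists, all non-expanding ergodic measures therefore have entropy less than $\log D$, which is (E). Finally, (E) and Lemma 5 give $h_{top}(f)\le\log D$. ∎

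## 3. The algebraic model

Assume (E) in Sections 3–5.

### Step 1: most inverse branches contract

Apply (3) with $\phi=0$, and fix $m$ and $t$. By (1),
$$\|Dg_w(x)\|=e^{b_n(g_wx)}\le Ce^{S_n\psi_m(g_wx)}\qquad(|w|=n).$$
In Lemma 4, let $x_w$ maximize $\|Dg_w\|$ on $B$. We obtain $C>0$ and $\theta<1$ such that, for every compact $K\subset\tilde M$ covered by $J$ balls of radius $r$,
$$D^{-n}\sum_{|w|=n}\max_K\|Dg_w\|^t\le CJ\theta^n .\tag{4}$$

Let $K$ be a geodesic segment of length at most $R$, where $R\ge2$. Then $J=O(R)$. By Markov's inequality, the proportion of words with $\max_K\|Dg_w\|>r/R$ is $O(R^{1+t}\theta^n)$. So there is a constant $c_1$ such that, with $n(R)=\lceil c_1\log R\rceil$,
$$d(x,x')\le R\ \Longrightarrow\ d(g_wx,g_wx')\le r\ \text{ for at least half of the words of length }n(R).\tag{5}$$

### Step 2: $\tilde M$ is contractible and $\Gamma$ has polynomial growth

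By (4), every closed ball of $\tilde M$ is mapped into an arbitrarily small ball by some diffeomorphism $g_w$. Thus every map of a sphere into $\tilde M$ is null-homotopic, and $\tilde M$ is contractible. Hence $M$ is aspherical and $\Gamma$ is torsion-free.

Fix $o\in\tilde M$. Let $\Gamma_R=\{\gamma:d(o,\gamma o)\le R\}$ and $n=n(R)$. By (5) and double counting, there is a single word $w$ of length $n$ such that $d(g_wo,g_w\gamma o)\le r$ for at least half of the $\gamma\in\Gamma_R$. These points $g_w\gamma o$ are distinct. They lie in a ball on which $p$ is injective, and they project into $f^{-n}(po)$. Therefore
$$\#\Gamma_R\le2D^{n}\le2D\,R^{\,c_1\log D}.$$
By Gromov's theorem [Gr], a finitely generated group of polynomial growth is virtually nilpotent. So $\Gamma$ is virtually nilpotent.

We use the following standard facts [LR; De, Chapters 2–3].

- A finitely generated, torsion-free, virtually nilpotent group $\Gamma$ embeds in $G\rtimes\Theta$, where $G$ is a simply connected nilpotent Lie group and $\Theta\subset\operatorname{Aut}G$ is finite. The group $\Gamma$ acts freely, properly and cocompactly on $G$, and $\Gamma\cap G$ is a lattice in $G$.
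- Every isomorphism between two such subgroups is conjugation by an element of $G\rtimes\operatorname{Aut}G$.

Hence there is an affine map $\alpha(u)=u_0\,a(u)$, with $a\in\operatorname{Aut}G$, such that $\alpha\gamma=\Phi(\gamma)\alpha$. It induces a $D$-to-one affine endomorphism $A$ of the infra-nilmanifold $N=\Gamma\backslash G$.

Give $G$ a left-invariant, $\Theta$-invariant Riemannian metric. Since $G$ is contractible, there is a continuous $\Gamma$-equivariant map $H:\tilde M\to G$. Every such map is a quasi-isometry, by the Švarc–Milnor lemma. The function $d(\alpha^{-1}HFx,Hx)$ is $\Gamma$-invariant, so
$$\sup_x d(\alpha^{-1}HFx,Hx)<\infty.\tag{6}$$

### Step 3: $A$ is expanding

The eigenvalues of $a$ on the Lie algebra of $G$ are products of its eigenvalues on $G/[G,G]$. Suppose one of the latter, $\zeta$, has $|\zeta|\le1$. Then there is a nonzero continuous homomorphism $\xi:G\to\mathbb C$ with $\xi\circ a=\zeta\xi$. It is Lipschitz. Put $\Xi=\xi\circ H$. By (6) there is $C$ such that, for all $x,x'$,
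$$|\Xi(F^{-1}x)-\Xi(F^{-1}x')|\ge|\zeta|^{-1}|\Xi(x)-\Xi(x')|-C\ge|\Xi(x)-\Xi(x')|-C.$$

The image of $\Gamma\cap G$ in $G/[G,G]$ is a lattice, so it is not contained in a finite union of proper subspaces. Choose $v\in\Gamma\cap G$ with $c_2:=\min_{\vartheta\in\Theta}|\xi(\vartheta v)|>0$. If $\gamma\in\Gamma$ has linear part $\vartheta$, then $\Xi(\gamma v^ko)-\Xi(\gamma o)=k\,\xi(\vartheta v)$. Consequently, for every word $w$ of length $n$,
$$|\Xi(g_wv^ko)-\Xi(g_wo)|\ge c_2k-Cn .$$

On the other hand, $d(o,v^ko)=O(k)$. By (5), some word of length $n=O(\log k)$ satisfies $d(g_wv^ko,g_wo)\le r$. For that word the left side is bounded independently of $k$. This is a contradiction for large $k$.

So all eigenvalues of $a$ have modulus greater than one. Hence $\alpha^{-n}$ is $C\kappa^n$-Lipschitz for some $\kappa<1$, and $A$ is expanding. In particular the sets $A^{-n}(u)$ become dense in $N$ as $n\to\infty$.

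### Step 4: the semiconjugacy

By (6), the maps $\alpha^{-n}HF^n$ converge uniformly to a continuous equivariant map $\tilde\pi:\tilde M\to G$ with $\tilde\pi F=\alpha\tilde\pi$. It induces $\pi:M\to N$ with $\pi f=A\pi$. The map $\pi$ induces an isomorphism of fundamental groups of aspherical manifolds, so it is a homotopy equivalence. Its image is closed and backward invariant under $A$, so it is onto.

Since $\tilde\pi$ is a quasi-isometry, it is proper and its fibres have uniformly bounded diameter. Since $\Gamma$ acts freely on $G$, the projection $p$ maps each fibre of $\tilde\pi$ bijectively onto a fibre of $\pi$. Also $F(\tilde\pi^{-1}u)=\tilde\pi^{-1}(\alpha u)$. Thus
$$f:\pi^{-1}(u)\to\pi^{-1}(Au)\ \text{ is a bijection for every }u\in N.\tag{7}$$

It remains to show that $Y=\tilde\pi^{-1}(u)$ is connected for each $u\in G$. The fibre $F^nY$ lies in a ball $B_n$ whose radius is independent of $n$. The connected set $F^{-n}B_n$ contains $Y$, and its image under $\tilde\pi$ has diameter $O(\kappa^n)$. By properness, $F^{-n}B_n$ eventually lies in any given neighbourhood of the compact set $Y$. Hence $Y$ is connected.

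## 4. Large measures have trivial fibres

Let $\mu$ be large and put $\bar\mu=\pi_*\mu$.

**Entropy is preserved.** Let $\mathcal Q$ be a finite Borel partition of $N$ on whose atoms $A$ is injective. By (7), $f$ is injective on the atoms of $\pi^{-1}\mathcal Q$. Lemma 5 gives $h_\mu=h_{\bar\mu}(A,\mathcal Q)$, so $h_{\bar\mu}(A)=h_\mu$.

If $\eta$ is invariant and $\pi_*\eta=\bar\mu$, then almost every ergodic component of $\eta$ projects to $\bar\mu$. Such a component has entropy at least $h_\mu$, so it is expanding. Therefore
$$\chi(\eta)>0\quad\text{for every invariant $\eta$ with }\pi_*\eta=\bar\mu.\tag{8}$$

**Expansion is uniform on fibres.** Put $\bar b_n(u)=\max_{\pi^{-1}(u)}b_n$. This function is upper semicontinuous. We claim that $\limsup\bar b_n(u)/n<0$ whenever $u$ is generic for $\bar\mu$.

If not, there are $n_k\to\infty$ and $y_k\in\pi^{-1}(u)$ with $\lim b_{n_k}(y_k)/n_k\ge0$. Let $\eta$ be a limit point of $n_k^{-1}\sum_{j<n_k}\delta_{f^jy_k}$. It is invariant and projects to $\bar\mu$. By (1), $\int\psi_m\,d\eta\ge0$ for all $m$. This contradicts (8) and proves the claim.

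By Fatou's lemma there are therefore $m$ and $c>0$ with $\int(\bar b_m+c)\,d\bar\mu<0$.

**Fibres are points.** By Birkhoff's theorem for $A^m$, for $u$ in a set of positive $\bar\mu$-measure,
$$s_n:=\sum_{j<n}\big(\bar b_m(A^{jm}u)+c\big)\longrightarrow-\infty .$$
Fix such a $u$, and a fibre $Y$ of $\tilde\pi$ above $\pi^{-1}(u)$. Choose $\delta>0$ such that
$$d(x,F^mz)\le\delta\ \Longrightarrow\ d(F^{-m}x,z)\le e^{b_m(z)+c}\,d(x,F^mz).$$
Infinitely many $n$ satisfy $s_n=\min_{0\le j\le n}s_j$. For such $n$ and any $z\in Y$, downward induction on $j$ gives
$$F^{-m(n-j)}B(F^{mn}z,\delta)\subset B(F^{mj}z,e^{s_n-s_j}\delta)\qquad(0\le j\le n).$$

The fibre $F^{mn}Y$ is covered by $Q$ balls of radius $\delta$ centred in it, with $Q$ independent of $n$. So $Y$ is covered by $Q$ balls of arbitrarily small radius, and is finite. Being connected, $Y$ is a point.

The set of $u$ with a one-point fibre is a $G_\delta$, and it is invariant by (7). We have shown that it has positive $\bar\mu$-measure. By ergodicity it has full measure.

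Finally, by Lemma 7, ergodic measures of maximal entropy exist and are large. Each projects to a measure of entropy $\log D$. The only such measure for the expanding affine map $A$ is the normalized volume. Almost all fibres over the volume are points, so it has only one lift. **This proves Theorem 2.** ∎

The next lemma turns trivial fibres into contraction over long distances. It will take the place of transitivity.

**Lemma 8.** Let $\mu$ be large. There is a continuous $\Psi:M\to\mathbb R$ with $\int\Psi\,d\mu<0$ and the following property. For every $R$ there is $C_R$ such that, for all $x,x'\in\tilde M$ with $d(x,x')\le R$ and all words $w$ of any length $n$,
$$d(g_wx,g_wx')\le C_R\,e^{S_n\Psi(g_wx)} .$$

*Proof.* Choose $m$ with $\int\psi_m\,d\mu<0$. The continuous functions
$$\Psi_k(y)=\max_{z\in M}\big\{\psi_m(z)-k\,d(\pi y,\pi z)\big\}$$
decrease to $\max_{\pi^{-1}(\pi y)}\psi_m$. By Theorem 2 this limit equals $\psi_m(y)$ for $\mu$-almost every $y$. Fix $k$ so that $\Psi=\Psi_k$ has negative integral.

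Let $x''$ lie on a minimizing geodesic from $x$ to $x'$. For $0\le j<n$, the points $\tilde\pi F^jg_wx$ and $\tilde\pi F^jg_wx''$ are within $C(R)\kappa^{n-j}$ of each other. Since $\psi_m(z)\le\Psi(y)+k\,d(\pi y,\pi z)$ for all $y,z$, inequality (1) gives
$$\log\|Dg_w(x'')\|\le S_n\psi_m(g_wx'')+C_m\le S_n\Psi(g_wx)+\frac{kC(R)}{1-\kappa}+C_m .$$
Integrate along the geodesic. ∎

## 5. Proof of Theorem 3, part 1

We may assume that a large equilibrium state exists, so that (E) holds. Normalize $P(\phi)=0$.

### A symbolic extension

Let $\Sigma=\{1,\dots,D\}^{\{0,1,\dots\}}$, with shift $\sigma$. For $|w|=n$ put $\alpha_w=\alpha^{-n}\gamma_w$. Then $\tilde\pi g_w=\alpha_w\tilde\pi$, and $\alpha_w$ is $C\kappa^n$-Lipschitz. With $e$ the identity of $G$, the limit $\tau(\omega)=\lim_n\alpha_{\omega_0\dots\omega_{n-1}}(e)$ defines a continuous map $\tau:\Sigma\to G$ with $\tau(i\omega)=\alpha_i\tau(\omega)$. Consider the compact space
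$$X=\{(x,\omega)\in\tilde M\times\Sigma:\ \tilde\pi x=\tau\omega\},\qquad T(x,\omega)=(g_{\omega_0}^{-1}x,\sigma\omega).$$
The inverse branches of $T^n$ send $z=(x,\omega)$ to $wz:=(g_wx,w\omega)$. Write $[w]=wX$.

The map $(x,\omega)\mapsto px$ semiconjugates $T$ to $f$. It is onto, because the image of $\tau(\Sigma)$ in $N$ is closed and backward invariant, hence all of $N$. We use it to regard $\phi$ as a function on $X$.

Let $\mathcal Lu(z)=\sum_ie^{\phi(iz)}u(iz)$. By the Schauder–Tychonoff theorem there is a probability $\nu$ on $X$ with $\mathcal L^*\nu=\lambda\nu$ for some $\lambda>0$. Since $\lambda^n\le\|L_\phi^n1\|_\infty$, (2) gives $\lambda\le1$. We fix $\nu$ once and for all.

The natural extension of $T$ is the space of pairs $(\omega^-,z)$, where $\omega^-=(\dots,\omega_{-2},\omega_{-1})$ is a left-infinite word and $z\in X$. The map is $\hat T(\omega^-,z)=(\omega^-\omega_0,Tz)$.

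Let $K$ be the projection of $X$ to $\tilde M$, and put $w_j=\omega_{-j}\dots\omega_{-1}$. Call $\omega^-$ *good* if $\operatorname{diam}g_{w_j}K$ tends to zero exponentially fast. Appending a letter preserves goodness, because $g_iK\subset K$. For good $\omega^-$, the Hölder continuity of $\phi$ makes
$$\Delta(\omega^-;z',z)=\sum_{j\ge1}\big(\phi(w_jz')-\phi(w_jz)\big)$$
converge uniformly in $z,z'\in X$. Define
$$Z(\omega^-,z)=\int e^{\Delta(\omega^-;z',z)}d\nu(z'),\qquad d\nu_{\omega^-}(z')=\frac{e^{\Delta(\omega^-;z',z)}}{Z(\omega^-,z)}\,d\nu(z').$$
The probability $\nu_{\omega^-}$ does not depend on $z$, and it is equivalent to $\nu$.

If $z\in[w]$ and $|w|=n$, then
$$\Delta(\omega^-w;z',T^nz)=S_n\phi(wz')-S_n\phi(z)+\Delta(\omega^-;wz',z).$$
Also $\int_{[w]}u\,d\nu=\lambda^{-n}\int e^{S_n\phi(wz')}u(wz')\,d\nu(z')$. Together these give
$$-\log\nu_{\omega^-}[w]=n\log\lambda-S_n\phi(z)+\big(\log Z-\log Z\circ\hat T^n\big)(\omega^-,z).\tag{9}$$

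### Conditional measures

Let $\mu$ be a large equilibrium state. Let $\mu'$ be an ergodic lift of $\mu$ to $X$, and $\hat\mu$ its natural extension. We need two facts.

- $\hat\mu$-almost every $\omega^-$ is good. This follows from Lemma 8 and Birkhoff's theorem for $\hat T^{-1}$.
- $\mu'$ is carried by the set $X_0$ of those $(x,\omega)$ for which $\tilde\pi^{-1}(\tau\omega)$ is a point. This is Theorem 2. Membership in $X_0$ depends only on $\omega$, and on $X_0$ the sequence $\omega$ determines $x$.

Fix $k\ge1$. Let $\hat\eta$ be an ergodic component of $\hat\mu$ for $\hat T^k$, and $\eta$ its marginal on $X$. There are at most $k$ components, and $\hat T$ permutes them cyclically. So both facts hold for $\hat\eta$, and for every positive multiple $n$ of $k$,
$$h_\eta(T^n)+\int S_n\phi\,d\eta=n\Big(h_{\mu'}(T)+\int\phi\,d\mu\Big)\ge nP(\phi)=0.\tag{10}$$

Let $\eta_{\omega^-}$ be the conditional law of $z$ given $\omega^-$ under $\hat\eta$. Write $w=\omega_0\dots\omega_{n-1}$. Since $\omega$ determines $z$ almost surely,
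$$h_\eta(T^n)=-\int\log\eta_{\omega^-}[w]\,d\hat\eta .$$

The left side of (9) is nonnegative, so the coboundary in (9) is bounded below. A measurable coboundary that is bounded below is integrable with integral zero: truncate $\log Z$, then apply Fatou's lemma and dominated convergence. Integrating (9) and using (10), we get
$$\int\log\frac{\eta_{\omega^-}[w]}{\nu_{\omega^-}[w]}\,d\hat\eta=n\log\lambda-\int S_n\phi\,d\eta-h_\eta(T^n)\le0 .$$

The left side is the average relative entropy of two probability vectors indexed by the words of length $n$. So these vectors agree almost surely. This holds for all multiples $n$ of $k$, so $\eta_{\omega^-}$ and $\nu_{\omega^-}$ have the same marginal on $\Sigma$. Since $\eta_{\omega^-}(X_0)=1$, we conclude that
$$\eta_{\omega^-}=\nu_{\omega^-}\ \text{ almost surely. In particular }\eta\text{ is equivalent to }\nu.\tag{11}$$

### Uniqueness and the Bernoulli property

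Take $k=1$. By (11), ergodic lifts of any two large equilibrium states are both equivalent to $\nu$. Equivalent ergodic measures coincide. This proves uniqueness.

For general $k$, (11) shows in the same way that there is only one ergodic component. So the stationary process $(\omega_j)_{j\in\mathbb Z}$ is ergodic for every power of the shift. By (11), the joint law of its past and future is equivalent to the product of the two marginals.

Berbee's theorem ([Be]; see also [Br, §4]) implies that a stationary process is weak Bernoulli if all powers of the shift are ergodic and the joint law of past and future is not singular to the product of the marginals. Finite-state weak Bernoulli processes are Bernoulli [FO], and so are their factors [Or]. The natural extension of $(f,\mu)$ is a factor of our process, so it is Bernoulli. ∎

## 6. The spectral gap

### Proof of Theorem 3, part 2

Normalize $P(\phi)=0$ and write $L=L_\phi$. There is an expanding ergodic equilibrium state, so Lemma 5 and (2) give $\varrho(\phi)=1$. Let $\beta>0$ be small, and in particular smaller than the Hölder exponent of $\phi$. We work with complex-valued functions, and $|u|_\beta$ denotes the Hölder seminorm.

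Given $x,x'\in M$, choose lifts $\tilde x,\tilde x'$ at distance $d(x,x')$. Pair each $y=pg_w\tilde x\in f^{-n}(x)$ with $y'=pg_w\tilde x'\in f^{-n}(x')$.

**Quasi-compactness.** By (2) and (3), we can fix $m$ with $\varrho(\phi+\beta\psi_m)<1$. By (1), we can then fix $n$ such that
$$\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)+\beta b_n(y)}\le\tfrac14\quad\text{for all }x.$$
If $d(x,x')$ is small enough, then $d(y,y')\le2e^{b_n(y)}d(x,x')$ for all pairs. Hence
$$|L^nu(x)-L^nu(x')|\le\big(\tfrac12|u|_\beta+C\|u\|_\infty\big)\,d(x,x')^\beta .$$
After enlarging $C$, this holds for all $x,x'$. The embedding $C^\beta\subset C^0$ is compact, so Hennion's theorem [He] shows that $L^n$ has essential spectral radius at most $\frac12$ on $C^\beta$. Thus the spectrum of $L$ in $\{|z|>2^{-1/n}\}$ consists of isolated eigenvalues of finite multiplicity. They have modulus at most $\varrho(\phi)=1$. From now on $n$ is again a free variable.

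**A nonnegative eigenfunction.** For $s>1$ let
$$u_s=(s-L)^{-1}1=\sum_{j\ge0}s^{-j-1}L^j1>0.$$
Then $Lu_s=su_s-1\le(s-\|u_s\|_\infty^{-1})u_s$. Since $\varrho(\phi)=1$, this forces $\|u_s\|_\infty\ge(s-1)^{-1}$. So $u_s$ has a pole at $s=1$. Its leading Laurent coefficient $h\in C^\beta$ satisfies $h\ge0$, $h\ne0$ and $Lh=h$.

**A global estimate in case (a).** By part 1 there is a single equilibrium state, and it is large. Take $\Psi$ from Lemma 8. Lemma 6, applied to the constant sequence $\Psi$, gives $P_\varepsilon(\phi+\beta\Psi)<0$ for small $\beta$. By Lemma 8 and (2),
$$\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)}d(y,y')^\beta\le C\,\|L^n_{\phi+\beta\Psi}1\|_\infty\longrightarrow0\qquad\text{for all }x,x'\in M.\tag{12}$$

**$h$ is strictly positive.** If $h(x')=0$, then $h$ vanishes on $f^{-n}(x')$ for every $n$. In case (b) these points are dense, so $h=0$. In case (a), for every $x$,
$$h(x)=\sum_ye^{S_n\phi(y)}\big(h(y)-h(y')\big)\longrightarrow0$$
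by (12), so again $h=0$. Both conclusions are impossible. Thus $h>0$.

It follows that the powers $L^n$ are uniformly bounded on $C^0$. So eigenvalues of modulus one have no nontrivial Jordan blocks.

**Eigenvalues of modulus one.** Suppose $L(hu)=\zeta hu$, with $|\zeta|=1$ and $0\ne u\in C^\beta$. Normalize so that $u(x')=1=\max|u|$ at some point $x'$. For every $x$,
$$\zeta^nu(x)=\sum_{y\in f^{-n}(x)}\frac{e^{S_n\phi(y)}h(y)}{h(x)}\,u(y).$$
The weights are positive and sum to one. Taking $x=x'$ shows that $u=\zeta^n$ on $f^{-n}(x')$.

In case (a), it follows from (12) that
$$|u(x)-1|\le C\sum_ye^{S_n\phi(y)}|u(y)-u(y')|\longrightarrow0 .$$

In case (b), the identity $u=\zeta\,u\circ f$ holds on a dense set, and hence everywhere. Then $L(hu^j)=\zeta^jhu^j$ for all $j\ge1$. There are only finitely many eigenvalues on the unit circle, so $\zeta$ is a root of unity. Thus $u$ takes finitely many values on a dense set. Since $M$ is connected, $u$ is constant.

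In both cases $u=1$ and $\zeta=1$. So $1$ is a simple eigenvalue, and the rest of the spectrum lies in a disc of radius less than one. This gives (SG) for a linear functional $\nu$ with $\nu(h)=1$ and $\nu\circ L=\nu$. The functional is positive, so it is a finite measure on $M$.

**Identification of the equilibrium state.** Let $\mu$ be an ergodic equilibrium state and $u$ a smooth real function. The operators $L_{\phi+su}=L(e^{su}\,\cdot\,)$ depend analytically on $s$. For small $s$ they have a simple dominant eigenvalue $\lambda(s)$, with $\lambda(0)=1$ and $\lambda'(0)=\nu(uh)$. By Lemma 5,
$$s\int u\,d\mu\le\log\varrho(\phi+su)\le\log|\lambda(s)|$$
for small $s$ of either sign. Hence $\int u\,d\mu=\nu(uh)$. So $\mu=h\nu$, and the equilibrium state is unique. ∎

### Proof of Theorem 1

By (LV), every ergodic $\mu$ with $h_\mu+\int\phi\,d\mu$ close enough to $P(\phi)$ has $h_\mu>h_*$, and so is large. Lemma 5 and (2) then give $P_\varepsilon(\phi)=P(\phi)$. By (M), an equilibrium state exists.

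All ergodic equilibrium states $\mu$ are large. Take $m$ and $t$ as in (3). By Lemma 5 and (2), $P(\phi)+t\int\psi_m\,d\mu\le P_\varepsilon(\phi+t\psi_m)$. Therefore
$$\chi(\mu)\ge\frac{P(\phi)-P_\varepsilon(\phi+t\psi_m)}{t}>0 .$$
This proves part 1. Part 2 follows from Theorem 3. ∎

## 7. Applications and sharpness

### Oliveira's class

Consider the following condition, where $1\le q<D$ and $\delta_0,\delta_1>0$.

> **(O)** $\|Df^{-1}\|\le1+\delta_0$ everywhere, and each point has at most $q$ preimages at which $\|Df^{-1}\|>(1+\delta_1)^{-1}$.

Hypothesis (H1) of [Ol] gives these two properties. Hypothesis (H2) gives $q<D$, because it requires $|\det Df|>q$ and $D$ is the mean value of $|\det Df|$. Condition (O) also holds for the $C^1$ local diffeomorphisms of $M$ considered in [VV, CV].

**Corollary 9.** Let $\log q/\log D<\rho<1$. There are $\delta_0,c>0$, depending only on $\rho,q,D,\delta_1,l$, such that the following holds under (O). Condition (E) is satisfied, and Theorem 1 applies to every continuous $\phi$ with
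$$\max\phi<P(\phi)-\rho\,h_{top}(f).$$
All Lyapunov exponents of the equilibrium states of these potentials are at least $c$.

*Proof.* For $\delta>0$, take a $\delta(1+\delta_0)^{-n}$-dense subset of $M$ with at most $C_\delta(1+\delta_0)^{ln}$ points. By lifting geodesics, its preimage under $f^n$ is $(n,\delta)$-spanning. Hence
$$P(\Psi)\le\log\|L_\Psi1\|_\infty+l\log(1+\delta_0)$$
for every continuous $\Psi$. Take $\Psi=tb_1$ with $t>0$. Every ergodic $\mu$ then satisfies
$$h_\mu-t\chi(\mu)\le P(tb_1)\le B:=\log\big(q(1+\delta_0)^t+D(1+\delta_1)^{-t}\big)+l\log(1+\delta_0).$$
Choose $t$ large, and then $\delta_0$ small, so that $B<\rho\log D$. Then $h_*\le B$. So (E) holds, $h_{top}(f)=\log D$, and the hypothesis on $\phi$ implies (LV). Ergodic equilibrium states have entropy greater than $\rho\log D$, so we may take $c=(\rho\log D-B)/t$. ∎

Thus, on a connected manifold, Theorem A of [Ol] holds in class $C^1$, without (H3), and for every $\rho\in(\log q/\log D,1)$. For Hölder potentials its conclusion improves from existence to uniqueness, the Bernoulli property and exponential mixing.

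Theorem B of [Ol] holds without (H3), (H4) or topological mixing. The Markov property asserted there follows from Theorem 2, since the expanding map $A$ has a Markov partition.

### Other classes

A non-expanding ergodic measure has at most $l-1$ positive exponents. By Ruelle's inequality [Ru], its entropy is at most their sum. Hence
$$h_*\le\max_{0\le j<l}\log\|\Lambda^jDf\|_\infty\qquad\text{and}\qquad h_*\le(l-1)R(f).$$
So $h_*<h_{top}(f)$ for the maps of [OV] with $D\ge2$, and for the local diffeomorphisms satisfying the entropy condition of [DL]. Theorems 1–3 apply to them with no mixing hypothesis. In particular, these maps exist only on manifolds homotopy equivalent to infra-nilmanifolds.

### The threshold is sharp

Let $g$ be a smooth degree-two local diffeomorphism of the circle with two attracting fixed points $x_1,x_2$. For $k\ge2$, let $f(x,y)=(g(x),ky)$ on $\mathbb T^2$. By Ruelle's inequality $h_*\le\log k$, and the measures $\delta_{x_i}\times\mathrm{Leb}$ show that $h_*=\log k$. So (E) holds and $h_{top}(f)=\log2k$. Although $f$ is not transitive, Theorem 1 applies to every potential of oscillation less than $\log2$.

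Now take a smooth $\phi=\phi(x)$ with values in $[-\log2,0]$, equal to $0$ at $x_1$ and $x_2$, and equal to $-\log2$ outside their basins. An ergodic measure is either carried by a circle $\{x_i\}\times S^1$ or gives no mass to the basins. Hence
$$P(\phi)=\log k=h_*+\max\phi .$$
There are three ergodic equilibrium states: the measure of maximal entropy and the two measures $\delta_{x_i}\times\mathrm{Leb}$, whose entropy is exactly $h_*$. So equality cannot be allowed in (LV). Nor can "large" be replaced by "of entropy at least $h_*$" in Theorem 3.

### One expanding measure of maximal entropy is not enough

On $S^1\times S^2$, take the product of the doubling map with a north–south diffeomorphism. It has two ergodic measures of maximal entropy, and one of them is expanding. The manifold is not aspherical. So in Theorem 2, hypothesis (E) cannot be weakened to the existence of an expanding measure of maximal entropy.
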